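# The minimax rate of convex optimization under heavy-tailed noise at high confidence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constant factors, the smallest error that can be guaranteed with probability $1-\delta$ in composite convex optimization from $T$ stochastic subgradients whose noise has only a $p$-th moment, $1<p\le2$. The result covers smooth, Hölder smooth and nonsmooth objectives and their sums. It holds for all $\delta\ge\exp(-T^{1-c})$, for any fixed $c>0$. For smooth and Hölder smooth objectives, the accelerated term needs no factor of $\log(1/\delta)$. For nonsmooth objectives, heavy tails force an additional term that is absent under sub-Gaussian noise, and we find its exact order.

## 1. Problem and result

We minimize $F=f+h$ on $\mathbb R^d$. The function $h$ is known, proper, closed and convex, and $F$ has a minimizer of norm at most $R$. The unknown convex function $f:\mathbb R^d\to\mathbb R$ belongs to the class of He, Li and Lu [1]: for all $g\in\partial f(x)$ and $g'\in\partial f(x')$,

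$$\|g-g'\|\le\omega(\|x-x'\|),\qquad \omega(t)=Lt+Ht^\nu+M,$$

where $L,H,M\ge0$ and $0<\nu<1$. A query at $x$ returns a fresh sample $G$, from a law depending only on $x$, with

$$\mathbb EG=:f'(x)\in\partial f(x),\qquad \mathbb E\|G-f'(x)\|^p\le\sigma^p,\qquad \sigma>0,\quad 1<p\le2 .$$

Algorithms know these parameters and may be randomized. Let $\varepsilon^*(T,\delta)$ be the infimum of those $\varepsilon$ for which, in every dimension, some algorithm with at most $T$ queries has $\mathbb P(F(\hat x)-F^*>\varepsilon)\le\delta$ on every instance. Write

$$k=\log\frac1\delta,\qquad \mathcal D(T)=\frac{LR^2}{T^2}+\frac{HR^{1+\nu}}{T^{(1+3\nu)/2}}+\frac{MR}{\sqrt T}.$$

### Best previous results

**The full class.** On bounded domains, [1] obtains the optimal expected error $\mathcal D(T)+\sigma RT^{1/p-1}$. Its high-probability bound multiplies the noise term by $\delta^{-1/p}$. Under sub-Gaussian noise it obtains $\mathcal D(T)+\sigma R\sqrt{k/T}$, extending Lan [2].

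**Smooth objectives.** Clipped accelerated methods [3–6] achieve
$$LR^2k^2/T^2+\sigma R(k/T)^{1-1/p}.$$
Thus they multiply the accelerated complexity $\sqrt{LR^2/\varepsilon}$ by $k$. Confidence boosting [7] also pays a factor $k$. Rudomanov, Fomin, Gasnikov and Stonyakin [8, Theorem 5.2] recently removed this factor for unconstrained problems, provided that $k=O(\log T)$.

**Lipschitz objectives.** Liu [9] and Zhang et al. [10] achieve
$$MR/\sqrt T+MRk/T+\sigma R(k/T)^{1-1/p},$$
with refinements for directional moments that we do not consider. The last term is known to be necessary. As [10] points out, the middle term appears only in the upper bound.

### Main theorem

Put $\mathcal L=\log(e+M/\sigma)$ and

$$\mathcal E(T,k)=\frac{LR^2}{T^2}+\frac{HR^{1+\nu}}{T^{(1+3\nu)/2}}+\frac{MR}{\sqrt T}+\frac{MR\,k}{T\mathcal L}+\sigma R\Big(\frac kT\Big)^{1-1/p}.$$

**Theorem 1.** Fix $c,\nu\in(0,1)$. If $\delta<1/16$ and $k=\log(1/\delta)\le T^{1-c}$, then

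$$c_0\,\mathcal E(T,k)\ \le\ \varepsilon^*(T,\delta)\ \le\ C_{c,\nu}\,\mathcal E(T,k).$$

The constant $c_0>0$ is absolute, and the lower bound holds for all $k\le T$.

The upper bound and the lower bound $MRk/(T\mathcal L)$ are new. They have three consequences.

1. **Acceleration survives at very high confidence.** The range without a confidence factor on the accelerated term grows from $\delta\ge T^{-O(1)}$ to $\delta\ge\exp(-T^{1-c})$. It now includes constraints, regularizers and Hölder smoothness. For smooth problems and *every* $\varepsilon>0$ and $\delta<1/16$, it suffices to use
$$O_{c,p}\Big(\sqrt{LR^2/\varepsilon}+(\sigma R/\varepsilon)^{p/(p-1)}\log\tfrac1\delta+\log^{1+c}\tfrac1\delta\Big)$$
queries.

2. **Finite variance often gives the sub-Gaussian rate.** In the range of the theorem, with $p=2$, this holds whenever $M\le\sigma$ or $k\le\sqrt T$.

3. **For nonsmooth problems it can fail to do so.** Take $L=H=0$, $M=R=1$, $k=T^{3/4}$ and $\sigma=k^{-1/2}$. Sub-Gaussian noise permits error $O(T^{-1/2})$. With variance $\sigma^2$ alone, the minimax error is $\Theta(T^{-1/4}/\log T)$.

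### Approach

An approximate proximal point can be checked by sampling at that single point. A failed computation can therefore be detected and repeated cheaply. Section 3 nests such checks to a bounded depth, which gives a very reliable proximal solver at constant overhead. Section 4 runs an accelerated method on top of this solver. Its potential is Lipschitz, so an undetected failure does bounded damage.

We use several known tools: the metric median [11, 12], accelerated proximal extragradient steps [13], recursive regularization [14], truncation around a reference gradient [15], and momentum damping [16]. Proximal steps were combined with robust estimation in [7].

## 2. Preliminaries

The *median* of $X_1,\dots,X_n$ is the center of a smallest ball that is centered at one of the $X_i$ and contains more than half of them.

**Lemma 2.**

(a) The average of $B$ samples at a point has expected error at most $2\sigma B^{1/p-1}$.

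(b) Let $X_1,\dots,X_n$ be independent with $\mathbb E\|X_i-\mu\|\le a$. The distance $\eta$ from their median to $\mu$ satisfies $\mathbb P(\eta>12at)\le t^{-n/2}$ for $t\ge1$. Hence $\mathbb E(\eta/12a)^{n/4}\le2$.

(c) If each of at most $n$ successive attempts fails with conditional probability at most $\pi$, then at least $r$ of them fail with probability at most $2^n\pi^r$.

*Proof.* For (a), symmetrization gives
$$\mathbb E\Big\|\sum\xi_i\Big\|\le2\,\mathbb E\Big(\sum\|\xi_i\|^2\Big)^{1/2}\le2(B\sigma^p)^{1/p}$$
for the noise vectors $\xi_i$. Part (c) is a union bound over sets of $r$ attempts.

For (b), call $X_i$ near if $\|X_i-\mu\|\le4at$. By Markov's inequality and (c), a strict majority is near except with probability $2^n(4t)^{-n/2}=t^{-n/2}$. In that case the chosen ball has radius at most $8at$ and contains a near point. Integrating the tail gives the moment bound. ∎

Let $\psi$ be a known proper closed convex function. A *candidate* is a pair $(y,v)$ with $v\in\partial\psi(y)$. Put $g=f'(y)+v\in\partial(f+\psi)(y)$. The candidate is a **$(\lambda,\gamma)$-certificate at $x$** if

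$$\|g+\lambda(y-x)\|\le\tfrac{\lambda}{100}\|y-x\|+\gamma. \tag{1}$$

Squaring (1) gives

$$\langle g,y-x\rangle\le\big(\gamma^2-\tfrac12\|g\|^2\big)/\lambda. \tag{2}$$

To *test* a candidate, estimate $f'(y)$. Accept if (1) holds with this estimate and with $2\gamma$ in place of $\gamma$. If the estimate has error $\eta$, then:

- every accepted candidate is a $(\lambda,2\gamma+\eta)$-certificate;
- every $(\lambda,\gamma)$-certificate is accepted, provided that $\eta\le\gamma$.

A procedure that gives up is treated as having produced a rejected candidate.

We measure the difficulty of finding a certificate by

$$S(\lambda,\gamma)=\max\Big\{(L/\lambda)^{1/2},\ \big(H\lambda^{-\nu}\gamma^{\nu-1}\big)^{2/(1+3\nu)}\Big\}.$$

This is nonincreasing in both arguments. For $t\ge1$, writing $S=S(\lambda,\gamma)$,

$$S(t^2\lambda,\sqrt t\gamma)=S/t,\quad S(t\lambda,\gamma)\le t^{-\nu/2}S,\quad S(\lambda/t,\gamma)\le\sqrt t\,S,\quad S(\lambda,\gamma/t)\le t^2S. \tag{3}$$

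Suppose that $S(\lambda,\gamma)\le10^{-6}$, $M\le\gamma/100$ and $\eta\le\gamma/1000$. Since $(\lambda t)^\nu\gamma^{1-\nu}\le\lambda t+\gamma$, we then have

$$\omega(t)+\eta\le\lambda t/100+\gamma/50\qquad(t\ge0). \tag{4}$$

## 3. A reliable proximal solver

**Lemma 3.** Let $\Phi=f+\psi$ be $\mu$-strongly convex with minimizer $u$. Let $0<\theta<1$, let $K\ge1$ be an integer, and put $\Lambda=\theta^2\mu K(K+1)/16$. Suppose we can obtain $K$ successive $(\Lambda,\Gamma)$-certificates, each with an estimate of $f'$ at its point whose error is at most $\eta$. Then from any $y_0$ we can compute $y_K$ with

$$\|y_K-u\|\le\theta\|y_0-u\|+\frac8{\theta\mu}\Big(\frac\Gamma{\sqrt K}+\eta\Big).$$

*Proof.* Put $a_t=t/(4\Lambda)$, $A_t=t(t+1)/(8\Lambda)$ and $z_0=y_0$. At step $t$, obtain a certificate $(y_t,v_t)$ at
$$x_t=(A_{t-1}y_{t-1}+a_tz_{t-1})/A_t.$$
Let $\hat g_t$ be the estimate of $g_t=f'(y_t)+v_t$, and set $z_t=z_{t-1}-a_t\hat g_t$. Define
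$$P_t=A_t(\Phi(y_t)-\Phi(u))+\tfrac12\|z_t-u\|^2,\qquad P_0=\tfrac12\|y_0-u\|^2.$$

Convexity, (2) and $a_t^2\le A_t/(2\Lambda)$ give

$$\begin{aligned}P_t-P_{t-1}&\le A_t\langle g_t,y_t-x_t\rangle+\tfrac12a_t^2\|\hat g_t\|^2+a_t\eta\|z_{t-1}-u\|\\&\le A_t\Gamma^2/\Lambda+a_t^2\eta^2+a_t\eta\|z_{t-1}-u\|.\end{aligned}$$

Let $P^*=\max_{t\le K}P_t$. Sum these inequalities and use $A_K\eta\sqrt{2P^*}\le P^*/2+A_K^2\eta^2$. This yields
$$P^*\le\|y_0-u\|^2+A_K^2(16\Gamma^2/K+4\eta^2).$$
Finally, $A_K=2/(\theta^2\mu)$, so strong convexity gives $\|y_K-u\|^2\le\theta^2P^*$. ∎

The next lemma splits one certificate problem into many easier ones. Their total difficulty exceeds the original difficulty by only a constant factor.

**Lemma 4.** Let $b\ge10^7$ be an integer, $M\le\gamma/100$ and $S(2^b\lambda,\gamma)\le10^{-6}$. For any $\psi$ and $x$, a $(\lambda,\gamma)$-certificate can be computed from:

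- at most $2b^{10}$ adaptively requested $(\lambda',3\gamma')$-certificates, for various regularizers and centers, each with
$$\gamma'\ge b\gamma,\qquad S(\lambda',\gamma')\le C_\nu b^{-10}S(\lambda,\gamma);$$
- estimates of $f'$, with error at most $\eta=\gamma/b^3$, at their points and at one further point.

*Proof.* Set $w_0=x$, $\mu_i=2^i\lambda$, and
$$\Phi_0=f+\psi+\tfrac\lambda2\|\cdot-x\|^2,\qquad \Phi_{i+1}=\Phi_i+\tfrac{\mu_i}2\|\cdot-w_{i+1}\|^2 .$$
Then $\Phi_i-f$ is $\mu_i$-strongly convex. Let $u_i$ minimize $\Phi_i$. For $0\le i<b$, obtain $w_{i+1}$ from $w_i$ by applying Lemma 3 to $\Phi_i$ with

$$\theta=10^{-3},\qquad K_i=\Big\lceil\frac{b^{10}}{(i+1)^2}\Big\rceil,\qquad \Gamma=3\gamma_i,\qquad \gamma_i=\frac{10^{-7}b^5\gamma}{(i+1)^3}.$$

We have $\sum K_i\le2b^{10}$ and $\gamma_i\ge b\gamma$. By (3), the parameter $\Lambda_i$ of Lemma 3 satisfies
$$S(\Lambda_i,\gamma_i)\le C\,2^{-i\nu/2}(i+1)^8b^{-10}S(\lambda,\gamma)\le C_\nu b^{-10}S(\lambda,\gamma).$$

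Put $d_0=\|x-u_0\|$, $d_i=\|w_i-u_{i-1}\|$ for $i\ge1$, and $r_i=\mu_id_i$. Adding a quadratic centered at $w_i$ cannot move the minimizer away from $w_i$, so $\|w_i-u_i\|\le d_i$. Lemma 3 therefore gives
$$r_{i+1}\le2\theta r_i+2\epsilon_i,\qquad \epsilon_i=8000\big(3\gamma_i/\sqrt{K_i}+\eta\big).$$
Since $\sum\epsilon_i\le\gamma/100$,

$$\Sigma:=\sum_{i=1}^br_i\le r_0/499+\gamma/49. \tag{5}$$

Take an estimate $q$ of $f'(w_b)$, and let $y$ minimize $\langle q,\cdot\rangle+\Phi_b-f$. Optimality gives
$$v:=-q-\lambda(y-x)-\sum_{i=1}^b\mu_{i-1}(y-w_i)\in\partial\psi(y).$$
We show that $(y,v)$ is a certificate. Let $D=\|y-w_b\|$. Compare the optimality conditions for $y$ and $u_b$, using strong monotonicity, and apply (4) with $\mu_b$. This gives
$$\mu_b\|y-u_b\|\le\omega(\|w_b-u_b\|)+\eta\le r_b/100+\gamma/50.$$
Hence $\mu_bD\le1.01\,r_b+\gamma/50$. By (4) again, $\|f'(y)-q\|\le\mu_bD/100+\gamma/50$. Also $\|w_{j+1}-w_j\|\le d_j+d_{j+1}$, so

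$$\sum_{i=1}^b\mu_{i-1}\|y-w_i\|\le\mu_bD+\sum_{j=1}^{b-1}\mu_j(d_j+d_{j+1})\le\mu_bD+\tfrac32\Sigma .$$

Together with (5), these bounds give
$$\rho:=\|f'(y)+v+\lambda(y-x)\|\le3\Sigma+\gamma/20\le r_0/101+\gamma/2.$$
The vector inside this norm lies in $\partial\Phi_0(y)$. Thus $\lambda\|y-u_0\|\le\rho$, and so $r_0\le\lambda\|y-x\|+\rho$. Substituting this proves (1). ∎

**Proposition 5.** For $c,\nu\in(0,1)$ there is a constant $C$ with the following property. Suppose $n\ge1$ and

$$S(\lambda,\gamma)\le n,\qquad M\le\gamma/100,\qquad \sigma\le\gamma\beta^{1/2-1/p}\ \text{ for some }\beta\ge Cn^c.$$

Then, for any $\psi$ and $x$, a procedure using at most $Cn$ queries returns a $(\lambda,\gamma)$-certificate with probability at least $1-\exp(-6n^{1-c})$.

*Proof.* Put
$$\ell=\max\{15,\lceil2/c\rceil\},\qquad b=\lceil b_0n^{1/(10\ell)}\rceil,\qquad n_j=10^{-6}(b^{10}/C_\nu)^j.$$
Choose $b_0\ge10^7$, depending only on $c$ and $\nu$, so large that $n_j$ is increasing, $n_\ell\ge n$ and $2^{-b\nu/2}n_\ell\le10^{-6}$. For large $C$ we have $b^8\le\beta$.

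We define procedures of levels $j=0,\dots,\ell$. Level $j$ handles parameters $(\bar\lambda,\bar\gamma)$ with $S(\bar\lambda,\bar\gamma)\le n_j$ and $\bar\gamma\ge b^{\ell-j}\gamma$. Call an estimate made by this procedure *accurate* if its error is at most $\bar\gamma/b^3$.

Level $0$ takes one sample $q$ at its center $x$. It returns the minimizer $y$ of $\langle q,\cdot\rangle+\psi+\frac{\bar\lambda}2\|\cdot-x\|^2$, with $v=-q-\bar\lambda(y-x)$. If $q$ is accurate, (4) shows that this is a certificate.

Level $j\ge1$ follows Lemma 4, whose hypotheses hold by (3). To serve a request, it calls level $j-1$ with parameters $(\lambda',\gamma')$ and tests the result. It repeats this until a candidate is accepted. It gives up after $6b^{10}$ calls in total.

Level $j$ succeeds if all its own estimates are accurate and fewer than $4b^{10}$ of its calls fail. Indeed, every successful call is then accepted, and every accepted candidate is a $(\lambda',3\gamma')$-certificate.

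Let $\rho_j$ bound the conditional probability that one estimate at level $j$ is inaccurate.

- At levels $0$ and $1$, an estimate is a single sample. Since $\sigma\le\gamma$, Markov's inequality gives $\rho_j\le b^{4-\ell}\le b^{-11}$.
- At level $j\ge2$, an estimate is the median of $b^{10j-18}$ averages of $b^8$ samples each. An average has expected error at most $2\sigma b^{8(1/p-1)}\le2\gamma b^{-4}$. Lemma 2(b), with $t=b/24$, gives $\rho_j\le\exp(-b^{10j-18})$.

Let $\pi_j$ be the worst-case failure probability of level $j$. If $\pi_{j-1}\le e^{-3}$, Lemma 2(c) gives

$$\pi_j\le7b^{10}\rho_j+2^{6b^{10}}\pi_{j-1}^{4b^{10}}\le7b^{10}\rho_j+\pi_{j-1}^{2b^{10}}.$$

By induction, $\pi_0,\pi_1\le e^{-3}$ and $\pi_j\le\exp(-b^{10j-19})$ for $j\ge2$. In particular, $\pi_\ell\le\exp(-6n^{1-c})$.

The query counts satisfy $W_0=1$ and $W_j\le6b^{10}W_{j-1}+7b^{10j}$. Hence $W_\ell\le13^\ell b^{10\ell}\le Cn$. ∎

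## 4. An accelerated method that tolerates wrong steps

In this section $R=1$ and $\operatorname{dom}h$ lies in the unit ball $\mathbb B$. All certificates are for $\psi=h$.

**Proposition 6.** There are an absolute constant $\zeta>0$ and constants $T_0,C$, depending only on $c$ and $\nu$, with the following property. Let $T\ge T_0$ and $1\le k\le T^{1-c}$ be integers. Suppose we are given $y_0$ and $\Delta$ with
$$F(y_0)-F^*\le\Delta,\qquad \mathcal E(T,k)\le\zeta^3\Delta.$$
Then $CT$ queries suffice to find a point with error at most $\Delta/4$, with probability at least $1-4e^{-k}$.

The rest of the section proves this. Normalize $\Delta=1$ and $F^*=0$, and let $u$ be a minimizer. We take $\zeta\le10^{-4}$. Constants in $O(\cdot)$ are absolute and independent of $\zeta$.

### 4.1 Parameters

Set

$$\beta=T/k,\qquad K=\big\lceil\max\{\beta,(100M/\zeta)^2\}\big\rceil,\qquad m=\lceil T/K\rceil,\qquad a=1/K,$$
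$$\Lambda=K^2/4,\qquad \gamma=\zeta\sqrt K,\qquad s=\zeta Km/k,\qquad \tau=\max\{s,15\sqrt K\}.$$

Each term of $\mathcal E(T,k)$ is at most $\zeta^3$, and $\beta\ge T^c$ is large. It follows that

$$m\le k,\qquad T\le Km\le2T,\qquad \zeta\beta\le s\le\tau\le K,\qquad \gamma\le\tau/2000, \tag{6}$$

$$S(\Lambda,\gamma)\le m,\qquad M\le\gamma/100,\qquad \sigma\le\zeta^2\gamma\beta^{1/2-1/p}, \tag{7}$$

$$\sigma\le\zeta^2s,\qquad Km(\sigma/s)^p\le2k. \tag{8}$$

For $T\ge T_0$, the noise hypothesis of Proposition 5 therefore holds with exponent $c/2$ and any $n\le2T$.

We also need

$$\tau\le s\log(s/\sigma). \tag{9}$$

To prove this, note that $M\le\zeta^3\beta\mathcal L\le\zeta^2s\mathcal L$. Thus $s/\sigma\ge\max\{e,(e^{\mathcal L}-e)/\mathcal L\}$, which gives $\log(s/\sigma)\ge\max\{1,\mathcal L/4\}$. On the other hand,
$$15\sqrt K\le22\max\{\sqrt\beta,100M/\zeta\}\le s\max\{1,\mathcal L/4\}.$$

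### 4.2 The algorithm

The state is $(y,z)$, initially $(y_0,0)$. One *attempt* has two parts.

1. Use Proposition 5, with $n=m$, to seek a $(\Lambda,\gamma)$-certificate $(y',v')$ at $y$. Then seek one, $(y'',v'')$, at $x=(1-a)y'+az$.
2. Estimate $f'(y')$ and $f'(y'')$ by medians $q'$ and $q''$ of $12m$ fresh samples each. Test both candidates with these estimates.

If either candidate is rejected, the state is unchanged. Otherwise put $\tilde g'=q'+v'$ and $\tilde g''=q''+v''$, and make one of the following steps.

**Repair step**, if $\|\tilde g'\|>\tau/2$. Set
$$\alpha=\min\{1,K/\|\tilde g'\|\},\qquad y^+=y-\alpha\tilde g'/\Lambda,\qquad z^+=z.$$

**Momentum step**, otherwise. Draw fresh samples $G_1,\dots,G_m$ at $y''$. Let $X_i$ be the projection of $G_i-q''$ onto $s\mathbb B$. Set
$$\hat g=\tilde g''+\frac1m\sum_iX_i,\qquad \alpha=\min\{1,\tau/\|\tilde g''\|\},$$
$$y^+=y'+\alpha(y''-y'),\qquad z^+=\Pi_{\mathbb B}(z-\alpha a\hat g).$$
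A momentum step with $\alpha=1$ is called *full*.

Stop after $18K$ steps, and give up if $36K$ attempts do not suffice. Let $\bar y$ be the average of the points $y'$ over all full steps. Finally, use Proposition 5 with $n=2T$ to seek a $(\tau^2,\gamma)$-certificate at $\bar y$, and output its point. This call is legitimate because
$$S(\tau^2,\gamma)\le S(\Lambda/K,\gamma)\le\sqrt K\,m\le2T.$$

The algorithm uses at most $CT$ queries. By Proposition 5, Lemma 2(b) and (7), an attempt is rejected with conditional probability at most $4\exp(-6m^{1-c})$. By Lemma 2(c), the attempts run out with probability at most $\exp(-Km^{1-c})\le e^{-k}$. The final call also fails with probability at most $e^{-k}$.

### 4.3 One step

Define

$$\Psi(y)=\min_w\{F(w)+\tau\|y-w\|\},\qquad P=\Psi(y)+\tfrac12\|z-u\|^2 .$$

The function $\Psi$ is convex and $\tau$-Lipschitz, and $0\le\Psi\le F$. Give each step the *credit*

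$$Q=\begin{cases}a\Psi(y')&\text{if the step is full},\\[2pt] \dfrac{a^2\tau^2}{72(1+\Psi(y))}&\text{otherwise.}\end{cases}$$

Let $\eta$ be the larger of the errors of $q'$ and $q''$. Call the step *sound* if $\eta\le\tau/1000$. Put

$$\phi(t)=\min\{t^2,t\},\qquad Z=\phi\big(\min\{\eta,\tau\}/s\big),\qquad V=2(\sigma/s)^p+2Z.$$

**Claim.** Every step satisfies

$$P^+-P+Q\le O(a^2\gamma^2+asV)+\frac{as}m\sum_{i=1}^mY_i. \tag{10}$$

Here $Y_i=0$ unless the step is a sound momentum step. In that case, conditionally on the history before $G_1,\dots,G_m$, the $Y_i$ are independent and $\mathbb Ee^{Y_i}\le e^{O(V)}$.

*Proof.* Let $w$ attain $\Psi(y)$, and put $D=\|y-w\|$, so that $\tau D\le\Psi(y)$. Let $g'=f'(y')+v'$ and $g''=f'(y'')+v''$. Both candidates are $(\Lambda,\Gamma)$-certificates with $\Gamma=2\gamma+\eta$.

**Case 1: the step is not sound.** Passing the tests implies
$$\Lambda\|y'-y\|\le2\|\tilde g'\|+4\gamma,\qquad \Lambda\|y''-x\|\le2\|\tilde g''\|+4\gamma.$$
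Also $\|x-y'\|\le2a$. By (6) and the definitions of $\alpha$, either kind of step has $\|y^+-y\|=O(a)$ and $\|z^+-z\|\le2a\tau$. Hence $P^+-P=O(a\tau)$.

Moreover, $Q=O(a\tau)$, because $\Psi(y')\le2\tau$ and $a\tau\le1$. Finally, $\eta>\tau/1000$ and $s\le\tau$ give $sZ\ge10^{-6}\tau$. This proves (10).

**Case 2: a sound repair step.** Here $\|g'\|\ge\tau/4$ and $\Gamma\le\tau/500$. So (1) implies
$$\|g'+\Lambda(y'-y)\|\le\|g'\|/36.$$
Put $\rho=\|g'\|/\Lambda$ and $y^\circ=y-g'/\Lambda$. Then

$$\|y^\circ-y'\|\le\rho/36,\qquad \langle g',y-y'\rangle\ge\tfrac{35}{36}\Lambda\rho^2,\qquad \tau/\Lambda\le4\rho.$$

If $F(y')\le\Psi(y)-\tau\rho/18$, then $\Psi(y^\circ)\le\Psi(y)-\tau\rho/36$. Otherwise,
$$\langle g',y'-w\rangle\ge F(y')-F(w)>\tau D-\tau\rho/18,$$
and therefore

$$\|y^\circ-w\|^2=D^2-\tfrac2\Lambda\langle g',y-w\rangle+\rho^2\le D^2-\frac{2\tau D}\Lambda-\frac{\rho^2}2 .$$

This forces $D>0$ and $\|y^\circ-w\|\le D-\tau/\Lambda-\rho^2/(4D)$. In both situations,

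$$\Psi(y)-\Psi(y^\circ)\ge U:=\min\Big\{\frac{\tau\rho}{36},\ \frac{\tau^2}\Lambda+\frac{\tau\rho^2}{4D}\Big\}\ge\frac{\tau^2}{144\Lambda},$$

where the second entry is $+\infty$ if $D=0$. Replacing $g'$ by $\tilde g'$ changes $\Psi(y^\circ)$ by at most $\tau\eta/\Lambda\le U/2$. By convexity,
$$\Psi(y)-\Psi(y^+)\ge\alpha U/2.$$

If $\alpha=1$, the right side is at least $a^2\tau^2/72\ge Q$. If $\alpha<1$, then $\rho\ge\alpha\rho\ge2a$. The right side is then at least $\min\{a\tau/36,\ a^2\tau/(2D)\}\ge Q$, using $a\tau\le1$ and $\tau D\le\Psi(y)$. Thus $P^+-P+Q\le0$.

**Case 3: a sound momentum step.** Now $\|g'\|\le\tau$. By (2),

$$F(y')\le F(w)+\langle g',y-w\rangle+\langle g',y'-y\rangle\le\Psi(y)+4a^2\Gamma^2 .$$

Convexity and (2) also give

$$F(y'')-(1-a)F(y')\le4a^2\Gamma^2-2a^2\|g''\|^2+a\langle g'',z-u\rangle .$$

With $\xi=\hat g-g''$, nonexpansiveness of the projection gives

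$$\tfrac12\|z^+-u\|^2-\tfrac12\|z-u\|^2\le-\alpha a\langle\hat g,z-u\rangle+\alpha a^2(\|g''\|^2+\|\xi\|^2).$$

Combine these three bounds with $\Psi(y^+)\le(1-\alpha)F(y')+\alpha F(y'')$:

$$P^+-P\le-\alpha\big(aF(y')+a^2\|g''\|^2\big)+8a^2\Gamma^2+a^2\|\xi\|^2-\alpha a\langle\xi,z-u\rangle. \tag{11}$$

The first term is at most $-Q$. For $\alpha=1$ this follows from $F\ge\Psi$. For $\alpha<1$ it follows from $\alpha\|g''\|^2\ge\tau^2/2$.

Since $\phi(t+t')\le2\phi(t)+2\phi(t')$ and $\phi(t)\le t^p$, we have $\mathbb E\phi(\|G_i-q''\|/s)\le V$. Consequently,

$$\|\mathbb E\xi\|\le\mathbb E(\|G_i-q''\|-s)_+\le sV,\qquad \mathbb E\|X_i\|^2\le s^2V.$$

Also $\|\xi\|^2\le2\eta^2+\frac2m\sum\|X_i\|^2$. Because $as\le1$ and $a\eta\le1$, we have $a^2\eta^2\le asZ$. Therefore (11) gives (10) with

$$Y_i=2\|X_i\|^2/s^2-\alpha\langle X_i-\mathbb EX_i,z-u\rangle/s.$$

These variables satisfy $|Y_i|\le6$, $\mathbb EY_i\le2V$ and $\mathbb EY_i^2\le16V$. Hence $\mathbb Ee^{Y_i}\le e^{O(V)}$. ∎

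### 4.4 Summing the errors

By (9),
$$e^Z\le1+2(\eta/s)^2+(\eta/s)^3\,s/\sigma .$$
Indeed, for $\eta\le s$ the first two terms suffice, and for $\eta>s$ we have $e^Z\le e^{\tau/s}\le s/\sigma$.

Conditionally on the two candidates, Lemma 2(b) gives $\|\eta\|_{L^{3m}}=O(\sigma)$. Minkowski's inequality in $L^m$ then yields
$$\mathbb Ee^{mZ}\le\big(1+O(\sigma^2/s^2)\big)^m .$$
Multiply these conditional bounds over the at most $36K$ attempts, taking $Z=0$ when no test is made. By (8) and Markov's inequality, with probability at least $1-e^{-k}$,
$$m\sum_{\text{steps}}V=O(k).$$

Next apply Ville's inequality to the exponential supermartingale of the $Y_i$. With probability at least $1-e^{-k}$, every initial segment of steps satisfies
$$\sum_{\text{steps}}\sum_iY_i\le k+O\Big(m\sum_{\text{steps}}V\Big).$$

We have $as/m=\zeta/k$, $Ka^2\gamma^2=\zeta^2$ and $P_0\le3/2$. On these two events, summing (10) gives

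$$P_t+\sum_{j\le t}Q_j\le\tfrac32+O(\zeta)\le2\qquad(t\le18K),$$

once the absolute constant $\zeta$ is small enough.

In particular, $\Psi(y)\le2$ throughout. Each step that is not full therefore has credit at least $a^2\tau^2/216\ge a$, so there are at most $2K$ such steps. At least $16K$ steps are full, and their credits sum to at most $2$. By convexity, $\Psi(\bar y)\le1/8$.

Let $w$ attain $\Psi(\bar y)$ and put $D=\|\bar y-w\|$, so that $\tau D\le1/8$. Let $\hat y$ be the point of the final certificate, with subgradient $g$. By (2),

$$\begin{aligned}F(\hat y)&\le F(w)+\|g\|D+\frac{\gamma^2-\|g\|^2/2}{\tau^2}\\&\le F(w)+\frac{\tau^2D^2}2+\frac{\gamma^2}{\tau^2}\le\Psi(\bar y)+\frac{\gamma^2}{\tau^2}\le\frac14 .\end{aligned}$$

We excluded four events, each of probability at most $e^{-k}$. This proves Proposition 6. ∎

## 5. Proof of the upper bound

Rescale to $R=1$ and add the indicator of $\mathbb B$ to $h$. This does not change $F^*$. Write $\mathcal E=\mathcal E(T,k)$, and first suppose that $T$ is large.

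Let $q$ be the median of $2\lceil k\rceil+2$ samples at $0$. Its error is at most $33\sigma$ with probability at least $1-\delta/2$. Let $y$ minimize $\langle q,\cdot\rangle+h+\frac\sigma2\|\cdot\|^2$. Then $f'(y)-q-\sigma y\in\partial F(y)$, so

$$F(y)-F^*\le2(\omega(1)+34\sigma)\le68T^2\mathcal E .$$

Put $J=\lceil\log_2T\rceil$. For $j=J,J-1,\dots,1$, apply Proposition 6 with exponent $c/2$ and

$$T_j=\big\lceil T\max\{2^{-j},1/J\}\big\rceil,\qquad k_j=\lceil k\rceil+j+3,\qquad \Delta_j=2\zeta^{-3}4^j\mathcal E .$$

For large $T$ we have $T_j\ge T_0$ and $k_j\le T_j^{1-c/2}$. Since $T/T_j\le2^j$ and $k_j/k\le j+3$,
$$\mathcal E(T_j,k_j)\le2\cdot4^j\mathcal E=\zeta^3\Delta_j.$$
The initial error is at most $\Delta_J$, and each successful stage supplies the starting point required by the next. The final error is at most $2\zeta^{-3}\mathcal E$.

The total failure probability is at most $\delta/2+\sum_j4e^{-k_j}\le\delta$. Since $\sum_jT_j=O(T)$, the procedure uses at most $CT$ queries. To use at most $T$, run it with $c/2$ in place of $c$ and with budget parameter $\lfloor T/C\rfloor$, for the corresponding $C$. This changes the error by a constant factor.

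It remains to treat $T\le T_1(c,\nu)$. Use only the initial step, with $q$ a single sample. By Markov's inequality, its error is at most $\sigma e^k\le\sigma e^{T_1}$ with probability at least $1-\delta$. This gives the bound with a larger constant. ∎

## 6. Proof of the lower bound

Take $R=1$, $k\le T$ and $\delta<1/16$. It suffices to prove each term separately.

### 6.1 The term $Mk/(T\mathcal L)$

Let $d=\lceil12T\mathcal L/k\rceil$, so that $12\le d\le13T\mathcal L/k$. Let $h$ be the indicator of the probability simplex in $\mathbb R^d$, with vertices $\mathbf e_1,\dots,\mathbf e_d$. Consider

$$f_j(x)=\frac M2\max_{i\ne j}x_i,\qquad j=1,\dots,d.$$

Any two subgradients of $f_j$ differ by at most $M$. Its minimum over the simplex is $0$, attained at $\mathbf e_j$. A feasible point with $x_j\le1/2$ has error at least $M/(4d)$. So no point has error below $M/(4d)$ for two different indices.

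Let $i(x)$ be the first index of a largest coordinate of $x$. Call $\frac M2\mathbf e_{i(x)}$ the *reference answer*. Put $\pi=\frac12\min\{1,(\sigma/M)^p\}$, so that $\log(1/\pi)\le3\mathcal L$. Define the oracle for $f_j$ as follows.

- If $i(x)\ne j$, return the reference answer. It belongs to $\partial f_j(x)$.
- If $i(x)=j$, let $i'$ be the first maximizer of $x_i$ over $i\ne j$. Put $\mu=\frac M2\mathbf e_{i'}\in\partial f_j(x)$ and $\xi=\frac M2(\mathbf e_j-\mathbf e_{i'})$. Return $\mu+\xi$, the reference answer, with probability $\pi$. Otherwise return $\mu-\frac\pi{1-\pi}\xi$.

This oracle is unbiased. Its $p$-th central moment is at most $2\pi M^p\le\sigma^p$.

Fix the algorithm's random seed and feed it reference answers. Let $T_j$ count its queries with $i(x)=j$. More than $d/2$ indices have $T_j\le2T/d$. Hence at least $d/4$ indices have both $T_j\le2T/d$ and output error at least $M/(4d)$. Averaging over seeds, some fixed $j$ has both properties with probability at least $1/4$.

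For a given seed, the oracle for $f_j$ reproduces the reference run with probability $\pi^{T_j}$. Therefore

$$\mathbb P_j\Big(F(\hat x)-F^*\ge\frac{Mk}{52T\mathcal L}\Big)\ge\tfrac14\pi^{2T/d}\ge\tfrac14e^{-k/2}>\delta .$$

### 6.2 The remaining terms

These bounds are known [9, 11, 17, 18]. We include short proofs for randomized algorithms.

**The noise term.** Let $h$ be the indicator of $[-1,1]$. Put $\pi=k/(4T)$, $\mu=\sigma\pi^{1-1/p}/2$ and $f_\pm(x)=\pm\mu x$. The oracle returns $\pm\mu/\pi$ with probability $\pi$, and $0$ otherwise. Its $p$-th central moment is at most $2\pi^{1-p}\mu^p\le\sigma^p$.

Under either sign, all answers vanish with probability at least $(1-\pi)^T\ge\sqrt\delta$. For one of the signs, the error is therefore at least $\mu$ with probability at least $\sqrt\delta/2>\delta$.

**The deterministic terms.** Let $h$ be the indicator of $\mathbb B$. Put $n=T+1$ and $\rho=n^{-3/2}/100$. For uniformly random orthonormal $u_1,\dots,u_n\in\mathbb R^d$, define

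$$\varphi_t(x)=\max\Big\{2\|x\|-4,\ \max_{i\le t}\big(\langle u_i,x\rangle-8\rho i\big)\Big\},\qquad f_t(x)=\min_w\Big\{\varphi_t(w)+\frac{\|w-x\|^2}{2\rho}\Big\}.$$

Since $\varphi_t$ is $2$-Lipschitz, we have $\varphi_t-2\rho\le f_t\le\varphi_t$ and
$$\|\nabla f_t(x)-\nabla f_t(x')\|\le\min\{4,\|x-x'\|/\rho\}.$$
Also, $\nabla f_t(x)$ depends only on $\varphi_t$ within distance $3\rho$ of $x$. Consequently, $\nabla f_t(x)=\nabla f_n(x)$ whenever

$$\|x\|\ge5\qquad\text{or}\qquad|\langle u_i,x\rangle|\le\rho\ \text{ for all }i\ge t. \tag{12}$$

Answer the $t$-th query with $\nabla f_t$, and regard the output as the $n$-th query. The $t$-th query then depends only on the seed and on $u_1,\dots,u_{t-1}$. For large $d$, Chebyshev's inequality shows that all queries satisfy (12) with probability at least $1/2$.

On that event, the run coincides with the run on $f_n$. A feasible output then has $f_n(\hat x)\ge-11\rho n$, whereas $f_n(-n^{-1/2}\sum_iu_i)\le-n^{-1/2}$. So some fixed choice of the $u_i$ forces error at least $n^{-1/2}/2$ with probability at least $1/2$.

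Multiplying $f_n$ by $L\rho/4$, by $H\rho^\nu/4$ or by $M/4$ gives an admissible instance. These three instances yield the three terms of $\mathcal D(T)$. This completes the proof of Theorem 1. ∎

## 7. Limitations

Theorem 1 is a statement about oracle complexity. The algorithm uses polynomially many arithmetic operations and proximal evaluations of $h$ restricted to the ball. When $\operatorname{dom}h$ lies in the ball, these are ordinary proximal evaluations of $h$. However, the algorithm needs the problem parameters, and its constants are far too large for practical use.

The constant $C_{c,\nu}$ grows as $c\to0$. We have not determined the exact rate when $\log(1/\delta)=T^{1-o(1)}$. In particular, it remains open whether the additive term $\log^{1+c}(1/\delta)$ in the query bound can be replaced by $\log(1/\delta)$.
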